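# The Berestycki–Lions theorem for arbitrary superlinear convex integrands

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $-\operatorname{div}\nabla\Phi(\nabla u)=g(u)$ in $\mathbb R^N$, $N\ge2$, where $\Phi$ is any even, convex, superlinear $C^1$ function vanishing only at $0$. We assume no isotropy, homogeneity, strict convexity or $\Delta_2$ condition. For subcritical $g$, of positive or zero mass, a nontrivial solution of finite action exists if and only if the primitive of $g$ is positive somewhere. The mountain pass level is attained and is the least action of a nontrivial nonnegative solution. Under symmetry there are infinitely many solutions.

## 1. Introduction

Let $N\ge2$, $N'=N/(N-1)$, $A=\nabla\Phi$ and $G(s)=\int_0^sg$. We consider
$$-\operatorname{div}A(\nabla u)=g(u)\ \text{ in }\mathbb R^N,\qquad u(x)\to0\ \text{ as }|x|\to\infty. \tag{P}$$
For the Laplacian and subcritical $g$, Berestycki and Lions [8] solved (P) under the condition

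**(BL)** $G(\zeta)>0$ for some $\zeta>0$.

### Known results

Let $\Phi(\xi)=\frac12\phi(|\xi|^2)$ be strictly convex and comparable to $|\xi|^q$ near $0$ and to $|\xi|^p$ near infinity. Extending [6], Azzollini [4] found a nonnegative radial solution under (BL) and
$$1<p<q<\min\{N,p^*\},\qquad \limsup_{s\to\infty}\frac{g(s)}{s^{p^*-1}}\le0,\qquad -g(s)\asymp s^{\alpha-1}\text{ near }0,\quad \frac{p^*N'}{p'}\le\alpha\le\frac{p^*q'}{p'}.$$
Minimum action solutions for such operators are the subject of [5].

Theorems of Berestycki–Lions type are also known for sums of $p$-Laplacians [21] and for $\sum|\xi_i|^{p_i}$ with all $p_i<N$ [2]. ODE methods give radial ground states for isotropic operators under sign conditions on $g$ [13, 14]. Born–Infeld operators, which are outside our class, are treated in [10, 20].

For general Orlicz integrands, the results [1, 3, 24] allow periodic potentials but need the $\Delta_2$ and Ambrosetti–Rabinowitz conditions. The best fully anisotropic result I know is Wroński's [24]. It also needs $\nabla_2$, strict convexity, a prescribed mass term, and that $\Phi$ grow more slowly than its Sobolev conjugate. The last condition excludes, for instance, $\xi_1^2+\xi_2^2+\xi_3^2+|\xi_4|^7$.

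### Hypotheses

**(Φ)** $\Phi\in C^1(\mathbb R^N)$ is even and convex, $\Phi(0)=0<\Phi(\xi)$ for $\xi\neq0$, and $\Phi(\xi)/|\xi|\to\infty$ as $|\xi|\to\infty$.

Let $|\cdot|_\lambda$ be the norm with unit ball $\{\Phi\le\lambda\}$, and let $r(\lambda)$ be the radius of the Euclidean ball of the same volume. The function $\Phi_\circ=r^{-1}$ is convex by the Brunn–Minkowski inequality. Call $\Phi$ *transient* if $\int_0^1(t/\Phi_\circ(t))^{1/(N-1)}dt<\infty$.

Put $\hat\Phi=\Phi$ if $\Phi$ is transient, and $\hat\Phi=\max\{\Phi,|\cdot|_1\}$ otherwise. Then $\hat\Phi\le\Phi+1$, and the two functions have the same sublevel sets at levels $\lambda\ge1$. Cianchi's Sobolev conjugate is
$$\Phi_N=\hat\Phi_\circ\circ H^{-1},\qquad H(t)=\Big(\int_0^t\big(\tau/\hat\Phi_\circ(\tau)\big)^{1/(N-1)}d\tau\Big)^{1/N'},$$
with $\Phi_N=\infty$ on $[H(\infty),\infty)$. It is convex and superlinear.

The function $g$ is continuous and odd; oddness is no restriction for nonnegative solutions once $g(0)=0$. We assume:

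**(g∞)** For every $\varepsilon>0$, $sg(s)\le\Phi_N(\varepsilon s)$ for all large $s$.

**(g0)** One of the following holds.

- (a) $g\le0$ and $G<0$ on some interval $(0,\delta_0]$.
- (b) $\Phi$ is transient and, for every $\varepsilon>0$, $sg(s)\le\Phi_N(\varepsilon s)$ for all small $s>0$.

Hypotheses (Φ), (g∞) and (g0) are in force throughout. Set
$$\Psi(u)=\int\Phi(\nabla u),\qquad E(u)=\int A(\nabla u)\cdot\nabla u\ \ge\Psi(u),\qquad J(u)=\Psi(u)-\int G(u),$$
with $\Psi=\infty$ outside $W^{1,1}_{\rm loc}$. A *solution* is a function $u\in W^{1,1}_{\rm loc}\cap L^\infty$ with $E(u)<\infty$ that satisfies the equation in distributions and tends to $0$ essentially uniformly at infinity. Its action $J(u)\in(-\infty,\infty]$ is well defined by Lemma 2.1.

Let $\mathcal P$ be the set of paths $\gamma\in C([0,1],L^2)$ that are uniformly bounded, are supported in a common ball, and satisfy $\gamma(0)=0$ and $J(\gamma(1))<-1$. Put
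$$c=c(g)=\inf_{\gamma\in\mathcal P}\sup_tJ(\gamma(t)).$$

### Results

**Theorem 1.** Problem (P) has a nontrivial solution of finite action if and only if (BL) holds. In that case $0<c<\infty$, and:

1. There is a solution $u\ge0$ with $J(u)=c$ and $E(u)=Nc$.
2. Every nontrivial solution $v\ge0$ has $J(v)\ge c$.
3. If $\Phi$ is radial, $u$ can be chosen radial and nonincreasing.

A *symmetry* is a pair $(\mathcal G,\chi)$ as follows. The group $\mathcal G\subset O(N)$ leaves $\Phi$ invariant, and every nonzero point has an infinite orbit. The map $\chi:\mathcal G\to\{\pm1\}$ is a homomorphism. Finally, some nonzero polynomial $\pi$ is *equivariant*, meaning that $\pi(Ox)=\chi(O)\pi(x)$ for all $O\in\mathcal G$.

**Theorem 2.** Assume (BL). For every symmetry there are equivariant solutions $u_k$ of finite action with $E(u_k)\to\infty$. In particular, if $\Phi$ is radial there are infinitely many radial solutions, and also infinitely many nonradial ones when $N=4$ or $N\ge6$.

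**Theorem 3.** Let $\Phi$ be radial. Every solution of finite action satisfies the Pohozaev identity $E(u)=NJ(u)$. Under (BL), the least action among all nontrivial solutions, including sign-changing ones, is positive and attained. It equals $c$ if $N\Phi(\xi)-A(\xi)\cdot\xi$ is strictly increasing in $|\xi|$.

**Corollary 4.** Let $p,q\in(1,\infty)$ be arbitrary. Let $\Phi(\xi)=\frac12\phi(|\xi|^2)$ be convex, $C^1$, and comparable to $|\xi|^q$ for $|\xi|\le1$ and to $|\xi|^p$ for $|\xi|\ge1$. Theorems 1–3 apply under the following conditions.

- At zero: either $g<0$ on some $(0,\delta_0]$, or $q<N$ and $\limsup_{s\to0^+}g(s)/s^{q^*-1}\le0$.
- At infinity: $\limsup g(s)/s^{p^*-1}\le0$ if $p<N$; $\log(1+g^+(s))=o(s^{N'})$ if $p=N$; no condition if $p>N$.

Indeed, here $\Phi$ is transient exactly when $q<N$, and then $\Phi_N\asymp s^{q^*}$ near $0$. For large $s$, the three cases give $\Phi_N\asymp s^{p^*}$, $\log\Phi_N\asymp s^{N'}$ and $\Phi_N=\infty$.

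Thus both bounds on $\alpha$ in [4], and all relations among $p,q,N$, are unnecessary. If $-g\asymp s^{\alpha-1}$ near $0$, finite action gives $u\in L^\alpha$, so truncation and mollification place our solutions in the space used in [4].

Theorem 1 also covers $e^{|\xi|^2}-1$, $|\xi|\log(1+|\xi|)$, and $\sum|\xi_i|^{p_i}$ for all $p_i>1$. To my knowledge it is the first Berestycki–Lions theorem for general convex integrands. The words "for every $\varepsilon$" cannot be weakened to "for some $\varepsilon$" at either end. For the Laplacian with $N\ge3$, the classical Pohozaev identity rules out both $g=s^{2^*-1}-s$ and $g=s^{2^*-1}-s^{2^*}$.

### Method

We replace $J$ by a $C^1$ difference of Moreau envelopes on $L^2$, a form of Toland's duality [22]. To it we apply the extra dilation variable of Jeanjean [16] and Hirata–Ikoma–Tanaka [15], also used in [4]. Compactness follows a Lieb–Lions translation argument (cf. [18]).

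Jeanjean and Tanaka [17] identified $c$ with the least action for the Laplacian by dilating a solution. For general $\Phi$ we instead take maxima and minima of its translates (Section 4).

## 2. Tools

Write $\mu_v(s)=|\{|v|>s\}|$, and let $T_s$ be truncation at $\pm s$. Let $\mathcal V$ be the set of $v$ with $\Psi(v)<\infty$ and $\mu_v(s)<\infty$ for all $s>0$. Put
$$\mathcal T=\{v\in L^\infty:\varepsilon v\in\mathcal V\text{ for some }\varepsilon>0\}.$$
This is a vector space, stable under composition with Lipschitz functions vanishing at $0$.

The Legendre transform $\Phi^*$ is finite, nonnegative and superlinear, and
$$|\sigma\cdot\xi|\le\Phi(\xi)+\Phi^*(\sigma),\qquad A(\xi)\cdot\xi=\Phi(\xi)+\Phi^*(A(\xi)),$$
$$|\xi|\le C(1+\Phi(\xi)),\qquad |\sigma|\le C+\Phi^*(\sigma).$$
For $v\in\mathcal V$ and $0<a<b$, apply the $W^{1,1}$ Sobolev inequality to $\min\{(|v|-a)^+,b-a\}$, first on $\mathbb R^N$ and then on each unit lattice cube $Z$. This gives
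$$\mu_v(b)^{1/N'}\le C_{a,b}\big(|\{a<|v|<b\}|+\Psi(v)\big),\tag{2.1}$$
$$\sum_Z|Z\cap\{|v|>b\}|^{1/N'}\le C_{a,b}\big(\mu_v(a)+\Psi(v)\big).\tag{2.2}$$

We use Cianchi's inequality [11, Theorem 1]. There is $K=K(N)$ such that, for weakly differentiable $v$ with $\mu_v(s)<\infty$ for all $s>0$,
$$\int\hat\Phi(\nabla v)\le B\quad\Longrightarrow\quad\int\Phi_N\Big(\frac{|v|}{KB^{1/N}}\Big)\le B.\tag{2.3}$$
Suppose $v\in\mathcal V$ and $\Psi(v)+\mu_v(1)\le B$, and put $a_B=(2KB^{1/N})^{-1}$. Applying (2.3) to $(|v|-1)^+$ and to $v$ gives
$$\int_{\{|v|\ge2\}}\Phi_N(a_B|v|)\le B,\qquad\text{and}\qquad\int\Phi_N(a_B|v|)\le B\ \text{ if $\Phi$ is transient}.\tag{2.4}$$

Let $\Gamma(s)=|s|\max_{[0,|s|]}g^+$. It dominates both $sg(s)$ and $G(s)$. Since $\Phi_N(s)/s$ is nondecreasing and tends to $\infty$, conditions (g∞) and (g0)(b) remain true with $\Gamma(s)$ in place of $sg(s)$.

**Lemma 2.1.** Uniformly for $v\in\mathcal V$ with $\Psi(v)+\mu_v(1)\le B$,
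$$\int_{\{|v|\le\delta\}}\Gamma(v)\to0\ \ (\delta\to0),\qquad\int_{\{|v|\ge M\}}\Gamma(v)\to0\ \ (M\to\infty).$$
In particular $\Gamma(v)\in L^1$ for every $v\in\mathcal V$.

*Proof.* Under (g0)(a), $\Gamma$ vanishes near $0$. In the remaining cases, for any $\varepsilon\in(0,1)$ we have $\Gamma(s)\le\Phi_N(\varepsilon a_Bs)\le\varepsilon\Phi_N(a_Bs)$ for small, respectively large, $s$. Now use (2.4). ∎

**Lemma 2.2.** Let $\Phi^*(\sigma)\in L^1$, $-\operatorname{div}\sigma=f\in L^1_{\rm loc}$ and $v\in\mathcal T$. For $\eta\in C_c^\infty$,
$$\int\eta\,\sigma\cdot\nabla v=\int(\eta f-\sigma\cdot\nabla\eta)\,v.\tag{2.5}$$
If $fv\in L^1$, then $\int\sigma\cdot\nabla v=\int fv$.

*Proof.* We may assume $v\in\mathcal V$. Test the equation with $\eta(\rho_\varepsilon*v)$, where $\rho_\varepsilon$ is a mollifier. By Jensen's inequality,
$$|\sigma\cdot\nabla(\rho_\varepsilon*v)|\le\Phi^*(\sigma)+\rho_\varepsilon*\Phi(\nabla v).$$
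The right side converges in $L^1$, so (2.5) follows.

If $|\{v\ne0\}|<\infty$, then $v\sigma\in L^1$, and cutoffs $\eta(x/R)$ give the last assertion. In general, apply this to $v-T_\varepsilon v$ and use dominated convergence. ∎

**Lemma 2.3.** Every solution $u$ has $g(u)\in L^1$. Hence every $v\in\mathcal T$ is an admissible test function, and $E(u)=\int g(u)u$.

*Proof.* Assume $u\neq0$ and put $e(s)=\int g^+(|u|)\min\{|u|,s\}$. By Lemma 2.1, $e$ is finite. It is concave, and $e(0^+)=0$. Testing with $T_su-T_\varepsilon u$ and letting $\varepsilon\downarrow0$ gives
$$\Psi(T_su)+\int g^-(|u|)\min\{|u|,s\}\le e(s).$$
In particular $e(s)>0$. By monotone convergence it suffices to show that $e(s)=O(s)$ as $s\to0$. This is clear under (g0)(a).

Under (g0)(b), take $s$ so small that $\theta=Ke(s)^{1/N}\le\frac12$ and $tg^+(t)\le\Phi_N(t)$ on $[0,s]$. Since $\Phi_N(t)\le\theta\Phi_N(t/\theta)$, inequality (2.3) for $T_su$ gives, for a.e. such $s$,
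$$e(s)-se'(s)=\int_{\{|u|\le s\}}|u|\,g^+(|u|)\le Ke(s)^{1+1/N}.$$
First, $se'\ge e/2$, so $e(s)\le Cs^{1/2}$. Then $(\log(e(s)/s))'\ge-Cs^{1/(2N)-1}$. The right side is integrable at $0$, so $e(s)/s$ is bounded. ∎

We use a standard De Giorgi type fact. If $\|(w-k)^+\|_{N'}\le D\,|\{w>k\}|<\infty$ for all $k\ge k_0$, then
$$w\le k_0+(N+1)D\,|\{w>k_0\}|^{1/N}\quad\text{a.e.}\tag{2.6}$$
Indeed, $y(k)=\int(w-k)^+$ satisfies $y\le D(-y')^{1+1/N}$ by Hölder's inequality. Integrating $(y^{1/(N+1)})'$ gives (2.6).

**Lemma 2.4.** If $u\in\mathcal V\cap L^\infty$, $E(u)<\infty$ and $\operatorname{div}A(\nabla u)\in L^\infty$, then $u\to0$ at infinity.

*Proof.* Let $M=\|u\|_\infty>0$, $\beta(x)=M|x-x_0|$ and $k\ge\varepsilon>0$. The function $v=(u-\beta-k)^+$ lies in $\mathcal T$ and vanishes outside $B_1(x_0)$. By convexity and Lemma 2.2,
$$\int_{\{v>0\}}\big(\Phi(\nabla u)-\Phi(\nabla\beta)\big)\le\int A(\nabla u)\cdot\nabla v\le C|\{v>0\}|.$$
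Hence $\|v\|_{N'}\le C\|\nabla v\|_1\le C|\{v>0\}|$, with constants independent of $k$ and $x_0$. By (2.6),
$$u\le\beta+\varepsilon+C|B_1(x_0)\cap\{u>\varepsilon\}|^{1/N}.$$
So $u\le3\varepsilon$ on $B_{\varepsilon/M}(x_0)$ when $|x_0|$ is large. The same applies to $-u$. ∎

## 3. Compactness

An *approximating sequence* consists of functions $u_n\in\mathcal V$ and odd continuous $g_n$ such that:

- $g_n\le g^+$ on $[0,\infty)$, and $g_n\to g$ locally uniformly;
- $\sup_nE(u_n)<\infty$;
- $-\operatorname{div}A(\nabla u_n)=f_n\in L^1_{\rm loc}$, with $\|f_n-g_n(u_n)\|_2\to0$.

We write $G_n$ and $J_n$ for the corresponding primitive and action. Both $G_n(s)$ and $sg_n(s)$ are at most $\Gamma(s)$.

**Lemma 3.1.** Let $(u_n)$ be an approximating sequence.

(i) $\sup_n\mu_{u_n}(\delta)<\infty$ for every $\delta>0$.

(ii) Suppose $f_n=g_n(u_n)$ and $0\ne u_n\in L^\infty$. Then $\sup_n\|u_n\|_\infty<\infty$, and there is $\kappa>0$ with $\mu_{u_n}(\kappa)\ge\kappa$ for all $n$.

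*Proof.* (i) Under (g0)(b), use (2.3). Under (g0)(a), choose a Lipschitz function $\psi:[0,\infty)\to[0,1]$ with compact support in $(0,\delta)\cap\{g<0\}$ and equal to $1$ on some interval $[a,b]$. Extend it oddly. There is $\nu>0$ such that, for large $n$, testing with $\psi(u_n)$ gives
$$\nu\|\psi(u_n)\|_2^2\le-\int g_n(u_n)\psi(u_n)\le\operatorname{Lip}(\psi)E(u_n)+o(1)\|\psi(u_n)\|_2.$$
So $|\{a<|u_n|<b\}|$ is bounded, and (2.1) applies.

(ii) Drop the index $n$. Let $M=\|u\|_\infty$, and take any $\lambda>0$ with $\lambda\ge\Gamma(M)$. For $k\ge M/2$ put $v=(|u|-k)^+$. Testing with $v\operatorname{sgn}u$ gives $\Psi(v)\le\lambda\mu_u(k)$. Since $|\xi|_\lambda\le1+\Phi(\xi)/\lambda$, we get $\int|\nabla v|_\lambda\le2\mu_u(k)$.

By John's ellipsoid theorem there is a matrix $L$ with $\det L=1$ and $|L\xi|\le\sqrt N\,r(\lambda)|\xi|_\lambda$. The Sobolev inequality, after a linear change of variables, gives $\|v\|_{N'}\le C_Nr(\lambda)\mu_u(k)$. By (2.6),
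$$M^N\le C_N\,r(\lambda)^N\mu_u(M/2).\tag{3.1}$$
In particular $\Gamma(M)>0$, since otherwise we could let $\lambda\to0$.

By (i), fix $B\ge\sup_n(\Psi(u_n)+\mu_{u_n}(1))$. Suppose that along a subsequence $M\to\infty$ or $M\to0$. The second case can occur only under (g0)(b). Take $\lambda=\max\{1,\Gamma(M)\}$ in the first case and $\lambda=\Gamma(M)$ in the second.

For any fixed $\varepsilon<a_B/2$ we eventually have $\lambda\le\Phi_N(\varepsilon M)$. Thus $H(r(\lambda))\le\varepsilon M$, and (2.4) gives $\mu_u(M/2)\le B/\lambda$. Since $t/\hat\Phi_\circ(t)$ is nonincreasing, $H(t)^N\ge t^N/\hat\Phi_\circ(t)$. So (3.1) yields
$$M^N\le C_NB\,r(\lambda)^N/\lambda\le C_NB\,\varepsilon^NM^N,$$
which is false for small $\varepsilon$. Hence $M$ stays in a compact subset of $(0,\infty)$, and (3.1) provides $\kappa$. ∎

Applying (ii) to arbitrary sequences of solutions of (P), we find for each $B$ a number $\kappa_B>0$ such that
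$$\mu_u(\kappa_B)\ge\kappa_B\quad\text{for every nontrivial solution with }E(u)\le B.\tag{3.2}$$

**Lemma 3.2.** An approximating sequence bounded in $L^\infty$ has a subsequence converging a.e. to a solution $u$, possibly zero. Along it, the integrals of $\Phi(\nabla u_n)$ and of $A(\nabla u_n)\cdot\nabla u_n$ over any ball are lower semicontinuous.

*Proof.* Put $\sigma_n=A(\nabla u_n)$. The integrals of $\Phi(\nabla u_n)$ and $\Phi^*(\sigma_n)$ are bounded. By superlinearity and the Dunford–Pettis and Rellich theorems, we may assume that $u_n\to u$ a.e., and that $\nabla u_n\rightharpoonup\nabla u$ and $\sigma_n\rightharpoonup\sigma$ in $L^1_{\rm loc}$.

Convexity gives the first semicontinuity claim and $\Phi^*(\sigma)\in L^1$. By Lemma 3.1(i), $u\in\mathcal V$. Also $-\operatorname{div}\sigma=g(u)$. By (2.5), Egorov's theorem and the equi-integrability of $\sigma_n$,
$$\int\eta\,\sigma_n\cdot\nabla u_n=\int(\eta f_n-\sigma_n\cdot\nabla\eta)u_n\longrightarrow\int(\eta g(u)-\sigma\cdot\nabla\eta)u=\int\eta\,\sigma\cdot\nabla u.$$

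Now use Minty's argument. For $\eta\ge0$ and $\xi\in\mathbb R^N$, pass to the limit in $\int\eta(\sigma_n-A(\xi))\cdot(\nabla u_n-\xi)\ge0$. It follows that, for a.e. $x$, $(\sigma-A(\xi))\cdot(\nabla u-\xi)\ge0$ for all $\xi$. Taking $\xi=\nabla u(x)-tz$ and letting $t\downarrow0$ shows that $\sigma=A(\nabla u)$.

The displayed limit now gives the second semicontinuity claim, and Lemma 2.4 gives the decay. ∎

Symmetry enters through one observation. If $v_n$ are equivariant for a symmetry and $\mu_{v_n}(\delta)$ is bounded, then for each $R$,
$$|y_n|\to\infty\quad\Longrightarrow\quad|B_R(y_n)\cap\{|v_n|>\delta\}|\to0.\tag{3.3}$$
Indeed, along subsequences $y_n/|y_n|$ converges to a point with infinite orbit. So for each $m$ the ball $B_R(y_n)$ eventually has $m$ disjoint images under $\mathcal G$.

**Proposition 3.3.** Let $(u_n)$ be an approximating sequence bounded in $L^\infty$. Along a subsequence there are an integer $\ell\ge0$, points $y_n^i$ and nontrivial solutions $u^1,\dots,u^\ell$ such that $u_n(\cdot+y_n^i)\to u^i$ a.e. and
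$$\sum_iJ(u^i)\le\liminf J_n(u_n),\qquad\limsup\int g_n(u_n)u_n\le\sum_iE(u^i)\le\liminf E(u_n).$$
If $\ell=0$, then $\mu_{u_n}(\delta)\to0$ for all $\delta>0$. If the $u_n$ are equivariant for a symmetry, then $\ell\le1$ and we can take $y_n^1=0$.

*Proof.* Let $B=\sup E(u_n)$. Consider subsequences and families $y_n^1,\dots,y_n^\ell$, with mutual distances tending to infinity, such that each $u_n(\cdot+y_n^i)$ converges as in Lemma 3.2 to a nontrivial solution $u^i$. By (3.2) and Fatou's lemma, $\ell\kappa_B\le\sup_n\mu_{u_n}(\kappa_B)$. So we can choose a family with maximal $\ell$. Put $\Omega_{n,R}=\mathbb R^N\setminus\bigcup_iB_R(y^i_n)$.

For every $\delta>0$,
$$\lim_{R\to\infty}\limsup_n\ \sup_{Z\cap\Omega_{n,R}\ne\emptyset}|Z\cap\{|u_n|>\delta\}|=0.$$
Otherwise a diagonal choice of cubes and Lemma 3.2 would produce one more nontrivial limit. By (2.2) it follows that $\lim_R\limsup_n|\Omega_{n,R}\cap\{|u_n|>\delta\}|=0$. This proves the assertion about $\ell=0$. With Lemma 2.1 it also gives
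$$\lim_{R\to\infty}\limsup_n\int_{\Omega_{n,R}}\Gamma(u_n)=0.$$

Using Lemma 3.2 on the balls $B_R(y_n^i)$, we obtain
$$\liminf J_n(u_n)\ge\sum_i\int_{B_R}\big(\Phi(\nabla u^i)-G(u^i)\big)-o_R(1),$$
$$\limsup\int g_n(u_n)u_n\le\sum_i\int_{B_R}g(u^i)u^i+o_R(1).$$
Let $R\to\infty$ and use Lemma 2.3. The upper bound on $\sum E(u^i)$ follows from semicontinuity on the same balls.

In the equivariant case, (3.3) forces each sequence $(y_n^i)$ to be bounded. This gives the last assertion. ∎

## 4. A path through every nonnegative solution

**Proposition 4.1.** If $u$ is a nontrivial solution of finite action, then (BL) holds. If moreover $u\ge0$, then $c\le\max\{J(u),0\}$.

*Proof.* Replacing $u$ by $-u$ if necessary, assume $u^+\neq0$. Fix $L>\max\{J(u),0\}$. Put $\bar G(s)=\int_0^{|s|}|g|$. Since $\bar G\le2\Gamma-G$, we have $\bar G(u)\in L^1$.

*Step 1: sliding.* For $h>0$ let
$$u_k=u(\cdot+khe_1),\qquad\overline W_k=\max_{0\le i\le k}u_i,\qquad\underline W_k=\min_{0\le i\le k}u_i.$$
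Let $W_k$ be either of these two sequences. Then $W_k\in\mathcal V\cap L^\infty$ and $\bar G(W_k)\in L^1$.

Put $v=W_k-W_{k-1}$. Where $v\ne0$, we have $W_k=u_k$, and $W_{k-1}$ lies between $u_{k-1}$ and $u_k$. Also $\nabla v=0$ a.e. on $\{v=0\}$. By convexity and the equation for $u_k$ (Lemma 2.3),
$$\Psi(W_k)-\Psi(W_{k-1})\le\int A(\nabla u_k)\cdot\nabla v=\int g(u_k)v.$$
For $W=W_{k-1}+\theta v$ with $0\le\theta\le1$, convexity of $\Psi$ now gives
$$J(W)-J(W_{k-1})\le\int\!\!\int_{W_{k-1}(x)}^{W(x)}\big(g(u_k(x))-g(s)\big)\,ds\,dx\le\omega(h),$$
where
$$\omega(h)=\int\Big|\int_{u(x-he_1)}^{u(x)}|g(s)-g(u(x))|\,ds\Big|\,dx.$$
Since $u$ is locally absolutely continuous on almost every line parallel to $e_1$,
$$\omega(h)\le\int_0^h\!\!\int|g(u(y+\tau e_1))-g(u(y))|\,|\partial_1u(y)|\,dy\,d\tau.$$
The inner integral tends to $0$ with $\tau$, because $g(u)\in L^1\cap L^\infty$ and $|\partial_1u|\le C+C\Phi(\nabla u)$. So $\omega(h)=o(h)$.

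Fix $T>0$ and take $h=T/n$. We have shown that, as $n\to\infty$,
$$J\le J(u)+o(1)\quad\text{uniformly on the polygonal paths through }W_0,\dots,W_n.\tag{4.1}$$

*Step 2: the upper end.* Choose $a>0$ with $(u-a)^+\neq0$, and $R$ such that this function is supported in $B_R$. Take $T=2Rl$ with $l\in\mathbb N$, and let $n$ be a multiple of $l$.

The function $z=(\overline W_n-a)^+$ is supported in a box $\Omega$ of volume $(l+1)(2R)^N$ and of width $2R$ in the direction $e_2$. It dominates $l+1$ disjointly supported translates of $(u-a)^+$. Therefore
$$(l+1)\int(u-a)^+\le\int z\le2R\int|\partial_2z|.$$
So the mean of $|\nabla z|$ over $\Omega$ is at least some $2\nu>0$ independent of $l$ and $n$. By convexity and positivity, $\Phi(\xi)\ge\nu'(|\xi|-\nu)$ for some $\nu'>0$. Thus $\Psi(\overline W_n)\ge\Psi(z)\ge\nu\nu'|\Omega|$.

Taking first $l$ and then $n$ large, $S=\overline W_n$ satisfies $\Psi(S)\ge NL$ and $J(S)\le L$. Hence $\int G(S)>0$, which proves (BL). For $\tau\ge1$, the inequality $\Phi(\xi/\tau)\le\Phi(\xi)/\tau$ gives
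$$J(S(\cdot/\tau))\le\tau^NJ(S)-\tau^{N-1}(\tau-1)\Psi(S)\le L\big(N\tau^{N-1}-(N-1)\tau^N\big).$$
The right side is at most $L$ and tends to $-\infty$. Fix $\tau_1$ at which it is below $-2$.

*Step 3: the lower end.* Now let $u\ge0$. Uniformly in $n$,
$$\int\bar G(\underline W_n)\le\int\min\{\bar G(u),\bar G(u(\cdot+Te_1))\}\to0\quad\text{as }T\to\infty.$$
For $0\le\theta\le1$ we have $J(\theta\underline W_n)\le J(\underline W_n)+2\int\bar G(\underline W_n)$.

Consider the path that follows the segment from $0$ to $\underline W_n$, the two polygonal paths through $u$ to $S$, and the dilations $S(\cdot/\tau)$ for $1\le\tau\le\tau_1$. By (4.1), $J\le L$ along this path when first $l$ and then $n$ are large.

Finally, replace each $W$ on the path by $(W-\varepsilon)^+$. This does not increase $\Psi$. It changes $\int G$ by at most $\tau_1^N\int\min\{C\varepsilon,\bar G(S)\}$, which tends to $0$ with $\varepsilon$. For small $\varepsilon$ the new path lies in $\mathcal P$. Hence $c\le L$. ∎

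## 5. Minimax for tame nonlinearities

Call $g$ *tame* if $g(s)=-ms+b(s)$, where $m>0$ and $b$ is odd and Lipschitz with compact support in $\mathbb R\setminus\{0\}$. Such a $g$ satisfies (g0)(a) and (g∞).

Let $X$ be $L^2$, or the subspace of $L^2$ functions equivariant for a symmetry. Let $D^k$ be the closed unit ball of $\mathbb R^k$, and define
$$c_k(g)=\inf\Big\{\sup_{D^k}J\circ\gamma:\ \gamma\in C(D^k,X)\text{ odd},\ J\circ\gamma<-1\text{ on }\partial D^k\Big\}.$$

For $k=1$ we use two special settings.

- $X=L^2$, and $\mathcal C$ is the cone of nonnegative functions.
- $\Phi$ is radial, $X=L^2_{\rm rad}$, and $\mathcal C$ is the cone of nonnegative radial nonincreasing functions.

Taking absolute values and Schwarz symmetrization are continuous in $L^2$ and do not increase $J$, the latter by the Pólya–Szegő inequality [9]. So in both settings we may restrict to maps with $\gamma([0,1])\subset\mathcal C$, and $c_1(g)\le c(g)$.

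**Proposition 5.1.** Let $g$ be tame and $d=c_k(g)<\infty$. Then $d>0$, and there are nontrivial solutions $u^1,\dots,u^\ell$, with $\ell\ge1$, such that
$$\sum J(u^i)\le d,\qquad\sum E(u^i)=Nd.$$
In the equivariant case $\ell=1$ and $u^1$ is equivariant. In the two special settings the $u^i$ are nonnegative, and in the second $u^1$ is radial and nonincreasing.

*Proof.* Norms and inner products are those of $L^2$.

*Step 1: $d>0$.* Let $b=0$ on $[-2\delta,2\delta]$. Then $G(s)\le-\frac m2s^2+C\mathbf 1_{\{|s|>2\delta\}}$. If $\|u\|=\rho$, Chebyshev's inequality and (2.1) give $\mu_u(2\delta)\le C\rho^{2/N}(\rho^2+\Psi(u))$. So $J(u)\ge m\rho^2/4$ for all $\rho\le\rho_0$, if $\rho_0$ is small. Every admissible $\gamma$ therefore meets the sphere of radius $\rho_0$, and $d>0$.

*Step 2: subgradients are weak solutions* (cf. [12]). The functional $\Psi$ is convex and lower semicontinuous on $L^2$. Let $f\in\partial\Psi(u)$ and $v\in C_c^\infty$. Monotone convergence of difference quotients along $u+t(v-u)$ gives
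$$\langle f,v-u\rangle\le\int A(\nabla u)\cdot\nabla(v-u).$$
Take $v=0$, and then arbitrary multiples of $v$. This yields
$$E(u)\le\langle f,u\rangle,\qquad-\operatorname{div}A(\nabla u)=f.\tag{5.1}$$

*Step 3: a smooth functional with the same levels.* Fix $\tau>0$ with $\tau\operatorname{Lip}(g)\le\frac12$. Put
$$\Psi_\tau(w)=\min_{u\in L^2}\Big(\Psi(u)+\frac{\|u-w\|^2}{2\tau}\Big),\qquad G_\tau(t)=\min_{s\in\mathbb R}\Big(G(s)+\frac{(s-t)^2}{2\tau}\Big).$$
Denote the unique minimizers by $Pw$ and $Q(t)$. The map $P$ is odd and $1$-Lipschitz, and it preserves $X$ by uniqueness. The function $Q=(\mathrm{id}+\tau g)^{-1}$ is odd, increasing and bi-Lipschitz. So composition with $Q^{\pm1}$ preserves $X$ and $\mathcal C$.

The functional $I(w)=\Psi_\tau(w)-\int G_\tau(w)$ is even and $C^1$ on $X$, with $\nabla I(w)=(Qw-Pw)/\tau$. Using each minimizer as a competitor in the other problem gives
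$$J(Pw)\le I(w)\le J(Qw).\tag{5.2}$$
Composing admissible maps with $P$ or $Q^{-1}$ shows that the minimax level of $I$, defined in the same way, is also $d$.

Let $w_\theta=w(e^{-\theta}\cdot)$ and $\tilde I(\theta,w)=I(w_\theta)$. The substitution $u=e^\theta v_\theta$ gives
$$\tilde I(\theta,w)=e^{N\theta}\Big[\min_v\Big(\Psi(v)+\frac{\|e^\theta v-w\|^2}{2\tau}\Big)-\int G_\tau(w)\Big].$$
The minimizer $v=e^{-\theta}(Pw_\theta)_{-\theta}$ is continuous in $(\theta,w)$, and the term $\Psi(v)$ does not involve $(\theta,w)$. An increment of the minimum lies between the increments of the quadratic term computed with the old and the new minimizer. Hence $\tilde I\in C^1(\mathbb R\times X)$. With $u=Pw_\theta$ and $f=(w_\theta-u)/\tau\in\partial\Psi(u)$, we obtain
$$\partial_\theta\tilde I(\theta,w)=NI(w_\theta)-\langle f,u\rangle,\qquad\|\nabla_w\tilde I(\theta,w)\|=e^{N\theta/2}\|\nabla I(w_\theta)\|.\tag{5.3}$$

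*Step 4: a Palais–Smale sequence.* Take maps $\gamma_n$ admissible for $I$ with $\max I\circ\gamma_n\le d+n^{-2}$. In the special settings, choose them with $\gamma_n([0,1])\subset\mathcal C$. We claim that there is $(\theta_n,z_n)$ within distance $2/n$ of $\{0\}\times\gamma_n(D^k)$ at which
$$|\tilde I-d|\le2n^{-2},\qquad\|\tilde I'\|\le8/n.$$
If not, apply the quantitative deformation lemma [23, Lemmas 2.3 and 3.1], equivariantly for $(\theta,w)\mapsto(\theta,-w)$. Without increasing $\tilde I$, it deforms $(0,\gamma_n)$ into a map $(\theta(t),w(t))$ with $\theta$ even, $w$ odd and $\tilde I\le d-n^{-2}$. Then $t\mapsto w(t)_{\theta(t)}$ is admissible for $I$, contradicting the definition of $d$.

Put $w_n=(z_n)_{\theta_n}$, $u_n=Pw_n$ and $f_n=(w_n-u_n)/\tau\in\partial\Psi(u_n)$. We have $f_n-g(Qw_n)=(Qw_n-u_n)/\tau\to0$. With (5.2) and (5.3), this gives
$$\|f_n-g(u_n)\|\to0,\qquad\limsup J(u_n)\le d,\qquad\langle f_n,u_n\rangle\to Nd.\tag{5.4}$$
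In the special settings, after changing signs, also $\operatorname{dist}(u_n,\mathcal C)\to0$.

By (5.1), $(u_n)$ is an approximating sequence with $g_n=g$. By Lemma 3.1(i), $b(u_n)$ is bounded in $L^2$. Then
$$0\le\langle f_n,u_n\rangle\le-m\|u_n\|^2+C\|u_n\|$$
shows that $u_n$ is bounded in $L^2$.

*Step 5: a uniformly bounded sequence.* Let $\hat u_n\in X$ minimize $\Psi(v)+\frac m2\|v-b(u_n)/m\|^2$ over $L^2$. By truncation, $\|\hat u_n\|_\infty\le\|b\|_\infty/m$. Moreover $\hat f_n=b(u_n)-m\hat u_n$ belongs to $\partial\Psi(\hat u_n)$.

Monotonicity of $\partial\Psi$ gives $m\|u_n-\hat u_n\|\le\|f_n-g(u_n)\|\to0$. Also
$$\Psi(\hat u_n)\le\Psi(u_n)+\langle\hat f_n,\hat u_n-u_n\rangle=\Psi(u_n)+o(1).$$
So $(\hat u_n,\hat f_n)$ again satisfies (5.4). In particular $\limsup E(\hat u_n)\le Nd=\lim\int g(\hat u_n)\hat u_n$.

Apply Proposition 3.3 to $(\hat u_n)$. It gives the two relations, and $\ell\ge1$ because $d>0$. Equivariance, sign and monotonicity pass to the limit. ∎

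## 6. Proofs of the theorems

Necessity of (BL) is part of Proposition 4.1, so assume (BL) in the existence arguments.

On $[0,\infty)$, approximate $g^+$ and $g^-$ from below, locally uniformly, by nonnegative Lipschitz functions with compact support in $(0,\infty)$. Let $b_j$ be the odd extension of their difference, and put $g_j(s)=b_j(s)-s/j$. Each $g_j$ is tame, $g_j\le g^+$ on $[0,\infty)$, and $g_j\to g$ locally uniformly.

**Lemma 6.1.** We have $c<\infty$, and $\limsup_jc_k(g_j)<\infty$ for every $k$. In the special settings, $\limsup_jc_1(g_j)\le c$.

*Proof.* Let $\pi$ be the equivariant polynomial, with $\pi=1$ if $X=L^2$. For $t\in D^k$ put
$$z_t(x)=T_\zeta\Big(\Lambda\,\pi(x)(1-|x|)^+\sum_{i=1}^kt_i|x|^{2i}\Big).$$
For $|t|=1$, the integral $\int_{B_1}(\zeta-|z_t|)$ decreases to $0$ as $\Lambda\to\infty$. The convergence is uniform by Dini's theorem. Fix $\Lambda$ with $\min_{|t|=1}\int G(z_t)>0$.

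The $z_t$ are uniformly Lipschitz. So for large $R$ and all $|t|=1$,
$$J(z_t(\cdot/R))=R^N\int\big(\Phi(\nabla z_t/R)-G(z_t)\big)<-2.$$
The map $t\mapsto z_t(\cdot/R)$ is odd and continuous, and $J$ is bounded on its image. Along this map, and along every path in $\mathcal P$, we have $\int G_j\to\int G$ uniformly. All the assertions follow. ∎

### Proof of Theorem 1

Work in the first special setting, or in the second if $\Phi$ is radial. Put $d_j=c_1(g_j)$, so that $0<d_j\le c(g_j)$.

By Proposition 4.1 for $g_j$, each solution provided by Proposition 5.1 has action at least $d_j$. So there is exactly one of them. Call it $u_j$; then $u_j\ge0$, $J_j(u_j)=d_j$ and $E(u_j)=Nd_j$.

Pass to a subsequence with $d_j\to d\le c$. Then $(u_j)$ is an approximating sequence for $g$, and $E(u_j)=\int g_j(u_j)u_j$. Lemma 3.1(ii) and Proposition 3.3 give nontrivial nonnegative solutions $u^1,\dots,u^\ell$ of (P), with $\ell\ge1$ and
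$$\sum J(u^i)\le d,\qquad\sum E(u^i)=Nd.$$
Thus $c\ge d>0$. By Proposition 4.1, every nontrivial nonnegative solution has action at least $c$. Therefore $\ell=1$, $d=c$, $J(u^1)=c$ and $E(u^1)=Nc$.

In the radial case no translation occurs, so $u^1$ is radial and nonincreasing. ∎

### Proof of Theorem 2

Let $X$ be the equivariant subspace, and put $\lambda_k=\liminf_jc_k(g_j)<\infty$. Apply Proposition 5.1 along a subsequence realizing this lower limit, and then Lemma 3.1(ii) and Proposition 3.3. We get an equivariant solution $u_k$ with $J(u_k)\le\lambda_k$ and $E(u_k)=N\lambda_k$. It remains to show that $\lambda_k\to\infty$.

Let $\varphi_1,\varphi_2,\dots$ enumerate the indicator functions of dyadic cubes. If $\gamma$ is admissible for $c_k(g_j)$, the even continuous function $t\mapsto\int G_j^+(\gamma(t))$ vanishes at $0$ and exceeds $1$ on $\partial D^k$. Apply the Borsuk–Ulam theorem on the boundary of the set where it is less than $1$. This gives $v\in\gamma(D^k)$ with
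$$\int G_j^+(v)=1,\qquad\langle v,\varphi_i\rangle=0\quad(i<k).$$

Suppose $\lambda_k$ is bounded along a subsequence. Then there are such functions $v_k$, with $j=j(k)\ge k$, satisfying
$$\Psi(v_k)+\int G_j^-(v_k)=J_j(v_k)+1\le C.$$
For each $\delta>0$, the measures $\mu_{v_k}(\delta)$ are bounded. Under (g0)(b) this follows from (2.3). Under (g0)(a) it follows from (2.1), since $G_j^-$ is eventually bounded away from $0$ on each compact subinterval of $(0,\delta_0]$.

Hence $(|v_k|-1)^+$ is bounded in $L^{N'}$, and $v_k$ is bounded in $W^{1,1}_{\rm loc}$. Rellich's theorem and the orthogonality conditions give $v_k\to0$ in $L^1_{\rm loc}$. Together with (3.3), this shows that $\sup_Z|Z\cap\{|v_k|>\delta\}|\to0$. By (2.2), $\mu_{v_k}(\delta)\to0$ for every $\delta>0$. Lemma 2.1 now gives
$$1=\int G_j^+(v_k)\le\int\Gamma(v_k)\to0,$$
a contradiction.

For radial solutions take $\mathcal G=O(N)$ and $\chi=1$. For nonradial ones use the Bartsch–Willem symmetry [7], as in [19]. Write $x=(x',x'',x''')\in\mathbb R^2\times\mathbb R^2\times\mathbb R^{N-4}$. Let $\mathcal G$ be generated by $O(2)\times O(2)\times O(N-4)$, on which $\chi=1$, and the exchange of $x'$ and $x''$, on which $\chi=-1$. Take $\pi=|x'|^2-|x''|^2$. No nonzero equivariant function is radial. ∎

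### Proof of Theorem 3

*The identity.* Let $u$ be a solution of finite action and $\sigma=A(\nabla u)$. Fix $0\le\eta\in C_c^\infty$, and put $F=\eta g(u)-\sigma\cdot\nabla\eta$. Let $u_t(x)=t^{-1}u(tx)$, so that $\nabla u_t(x)=\nabla u(tx)$. By convexity and (2.5),
$$D(t):=\int\eta\big(\Phi(\nabla u_t)-\Phi(\nabla u)\big)-\int F\,(u_t-u)\ge0=D(1).$$

The first integral is $C^1$ in $t$ by a change of variables. Since $\Phi$ is radial,
$$|\sigma(x)|\,|\nabla u(tx)|\le\Phi^*(\sigma(x))+\Phi(\nabla u(tx)),$$
and the right side depends continuously on $t$ in $L^1$. So $t\mapsto\int F\,\partial_tu_t$ is continuous, and the second integral is $C^1$ as well.

Thus $D'(1)=0$. Using $\partial_tu_t|_{t=1}=x\cdot\nabla u-u$ and (2.5), this reads
$$\int\operatorname{div}(\eta x)\big(\Phi(\nabla u)-G(u)\big)=\int\eta\,\sigma\cdot\nabla u+\int(\sigma\cdot\nabla\eta)(x\cdot\nabla u).$$
Take cutoffs $\eta(x/R)$ and let $R\to\infty$. Since $|\sigma||\nabla u|\in L^1$, we get $NJ(u)=E(u)$.

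*Least action.* By the identity, a minimizing sequence of nontrivial solutions has bounded $E$. Lemma 3.1(ii) and Proposition 3.3 give $\ell\ge1$ nontrivial solutions whose actions sum to at most the infimum. Each of these actions is positive by the identity. So the infimum is positive and attained.

*Equality with $c$.* Suppose $\Pi(\xi)=N\Phi(\xi)-A(\xi)\cdot\xi$ is strictly increasing in $|\xi|$. Let $u$ be any nontrivial solution of finite action. Since $\Pi\ge0$, we have $\Phi(t\xi)\le t^N\Phi(\xi)$ for $t\ge1$, which justifies differentiation under the integral below. The identity says that $N\int G(u)=\int\Pi(\nabla u)>0$. Hence
$$\frac d{d\tau}J(|u|(\cdot/\tau))=\tau^{N-1}\int\big(\Pi(\nabla u/\tau)-\Pi(\nabla u)\big).$$
So $J(|u|(\cdot/\tau))$ is largest at $\tau=1$ and tends to $-\infty$ as $\tau\to\infty$. Truncating this path as at the end of Proposition 4.1 gives $c\le J(u)$. By Theorem 1, the least action is $c$. ∎
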